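\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stab}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\eps}{\epsilon}

\title{The Sharp Relation Between Noise Sensitivity and Influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Benjamini, Kalai and Schramm, a Boolean function whose squared influences have a small sum $\W$ is noise sensitive. Keller and Kindler bounded the noise stability by a power of $\W$. For the uniform measure the best exponent is now known, but the upper and lower bounds differ by logarithmic factors. We close this gap: the largest possible stability under noise $\eps$ is
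\[
(1-\eps)\,\W^{\eps/(2-\eps)}\bigl(1+\eps^3(1-\eps)\log(1/\W)\bigr)^{-1/(2-\eps)}
\]
up to a universal constant factor, for all $\eps$ and all $\W\le1$. We also solve the problem for the biased measures $\mu_p$, with constants that are universal for all $p$ and all $\eps\le1/2$. The upper bound rests on a logarithmic improvement of the hypercontractive inequality at its critical exponent.
\end{abstract}

\section{Introduction}

Noise stability measures how much of the value of a function survives when a small random part of its input is resampled. The influences measure the effect of changing a single coordinate. We study both on $\{0,1\}^n$ with the product measure $\mu=\mu_p$, under which each coordinate equals $1$ with probability $p$. By symmetry we assume $p\le 1/2$, and we write $\bar p=1-p$.

\begin{definition}
Let $f:\{0,1\}^n\to\R$ and $0<\eps<1$. Draw $x\sim\mu$, and obtain $y$ by resampling each coordinate of $x$ independently with probability $\eps$. We call $(x,y)$ an $\eps$-noisy pair. The noise stability of $f$ is
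\[
\stab_\eps(f)=\operatorname{Cov}\bigl(f(x),f(y)\bigr).
\]
The influence of coordinate $i$ is $I_i(f)=\E|f(x^{i\leftarrow1})-f(x^{i\leftarrow0})|$, where $x^{i\leftarrow a}$ is $x$ with its $i$th coordinate set to $a$. We put
\[
\W(f)=p\bar p\sum_{i=1}^n I_i(f)^2 .
\]
\end{definition}

\paragraph{Relations between influences and noise sensitivity.}
Benjamini, Kalai and Schramm~\cite{BKS} proved that, for Boolean functions and $p=1/2$, $\W(f)\to0$ forces $\stab_\eps(f)\to0$. Keller and Kindler~\cite{KK} obtained the bound $\stab_\eps(f)\le20\,\W(f)^{0.234\eps}$ and an analogue for biased measures. Bouyrie~\cite{Bou} gave a semigroup proof, and Eldan and Gross~\cite{EG} gained a factor of $\Var f$. The strongest bound we know of for $p=1/2$ is due to van Handel (see~\cite{Ros}): every real function satisfies
\begin{equation}\label{eq:vH}
\frac{\stab_\eps(f)}{\Var f}\le\Bigl(\frac{\W(f)}{\Var f}\Bigr)^{\eps/(2-\eps)} .
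\end{equation}
Caravenna and Donadini~\cite{CD} showed that this exponent cannot be improved, by examples that match it up to logarithmic factors. Biased versions of~\eqref{eq:vH} appear in~\cite{IZ,CD,AHT}.

\subsection{Our results}

We determine the correct bound up to a constant factor. For the uniform measure it is as follows.

\begin{theorem}\label{thm:uniform}
There is a universal constant $C$ with the following property. Let $p=1/2$, $0<\eps<1$ and $0<w\le1$. Every $f:\{0,1\}^n\to\R$ with $\W(f)\le w\Var f$ satisfies
\[
\stab_\eps(f)\le C(1-\eps)\,w^{\eps/(2-\eps)}\Bigl(1+\eps^3(1-\eps)\log\frac1w\Bigr)^{-1/(2-\eps)}\Var f .
\]
For every $\eps$ and $w$, some monotone Boolean function with $\Var f\ge1/5$ and $\W(f)\le w\Var f$ satisfies the reverse inequality with $1/C$ in place of $C$.
\end{theorem}

For fixed $\eps$ this improves~\eqref{eq:vH} by a factor of order $(\log(1/w))^{1/(2-\eps)}$. For $\eps\le1/2$ it shows that~\eqref{eq:vH} is tight up to a constant exactly when $\log(1/w)=O(\eps^{-3})$. The bound divided by $w$ is decreasing in $w$, and $\stab_\eps(f)\le(1-\eps)\Var f$ always holds. Hence for Boolean $f$ the variance can be dropped, which gives the form in the abstract.

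\paragraph{Biased measure.}
Put $\rho=1-\eps$ and
\begin{equation}\label{eq:params}
v=\log\frac{\bar p}{p},\qquad u=\frac{v}{1-2p},\qquad
\theta=\frac1v\log\frac{1-\eps p}{1-\eps\bar p},\qquad
q=\frac2{1+\theta},\qquad r=\frac2{1-\theta}.
\end{equation}
At $p=1/2$ we take the limiting values $u=2$ and $\theta=\eps/(2-\eps)$. The parameter $u$ has the order of $\log(1/p)$. Let $T$ be the noise operator with correlation $\sqrt\rho$. Then $r$ is the critical exponent in the hypercontractive inequality $\|Tf\|_r\le\|f\|_2$. Our main tool says that the high level sets of $Tf$ cannot individually contribute much to this norm.

\begin{lemma}\label{lem:main}
There is a universal constant $C$ such that, for every $f\ge0$ with $\|f\|_2=1$ and every $\ell>0$, the function $h=Tf$ satisfies
\[
\E\bigl[h^r\,\one_{\{\ell\le\log h^r\le\ell+u\}}\bigr]\le C\rho^{-C}\sqrt{\frac{u}{\eps p\,\ell}} .
\]
\end{lemma}

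To state the general theorem, define
\[
\Phi(w)=\rho\,w^{\theta}\Bigl(1+\eps^3\rho\,\frac pu\log\frac1w\Bigr)^{-(1+\theta)/2},
\qquad \eta=\max(p,\rho).
\]

\begin{theorem}\label{thm:biased}
There is a universal constant $C$ such that, for all $0<p\le1/2$, $0<\eps<1$ and $0<w\le1$, every $f:\{0,1\}^n\to\R$ with $\W(f)\le w\Var f$ satisfies
\[
\stab_\eps(f)\le(2/\eta)^C\,\Phi(w)\Var f .
\]
\end{theorem}

Ahlberg, Hillairet and Toropova~\cite{AHT} proved a power bound with exponent $\tanh(u^{-1}\log(1/\rho))$, which agrees with $\theta$ to first order in $\eps$. The exponent $\theta$ alone can be reached by inserting Oleszkiewicz's inequality~\cite{Ole} into van Handel's argument. What is new is the logarithmic factor, together with the following converse.

\paragraph{Tightness.}
Theorem~\ref{thm:biased} is attained by nearly balanced monotone functions.

\begin{theorem}\label{thm:tight}
There is a universal constant $C$ such that, for all $0<p\le1/2$, $0<\eps<1$ and $0<w\le1$, there are $n$ and a monotone $f:\{0,1\}^n\to\{0,1\}$ with
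\[
\Var f\ge1/5,\qquad \W(f)\le w\Var f,\qquad \stab_\eps(f)\ge(\eta/2)^C\,\Phi(w).
\]
\end{theorem}

Theorem~\ref{thm:uniform} is the case $p=1/2$ of Theorems~\ref{thm:biased} and~\ref{thm:tight}. The two bounds also match up to a universal constant for all $p$ whenever $\eps\le1/2$. They separate, by a power of $\eta$, only when $p\to0$ and $\eps\to1$ simultaneously, and we do not resolve that corner.

\paragraph{Related techniques.}
Lemma~\ref{lem:main} is an $L^2\to L^r$ relative of Talagrand's convolution conjecture, which concerns the tail of $Tf$ for $f\in L^1$. The Gaussian case of that conjecture was proved by Eldan and Lee~\cite{EL} and Lehec~\cite{Leh}. The Boolean case was settled by Lu, Guo and Fang~\cite{LGF}, building on work of Chen and of Xiang and Zhang, and Shaposhnikov~\cite{Sha} gave a short proof. In Section~\ref{sec:anti} we test against a stopped martingale built from conditional biases. This idea belongs to that line of work and is closest to~\cite{Sha}. Those proofs use that the density under study is a noise average, whereas ours is the power $h^r$. We replace that structure by a stability estimate for hypercontractivity, in the spirit of its entropic formulation (see~\cite{Nair}). Section~\ref{sec:thm} combines the random partition of~\cite{KK} with van Handel's martingale decomposition.

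\paragraph{Organization.}
Section~\ref{sec:prelim} collects background. Lemma~\ref{lem:main} is proved in Section~\ref{sec:lemma}, Theorem~\ref{thm:biased} in Section~\ref{sec:thm}, and Theorem~\ref{thm:tight} in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive universal constants that may change from line to line. We write $A\lesssim B$ for $A\le C\rho^{-C}B$. The symbol $\mu$ is used for the $p$-biased measure in any dimension. Relative entropy is denoted by $\KL$, and $\kl(\beta\|\beta')$ is the relative entropy between Bernoulli laws with means $\beta$ and $\beta'$.

\subsection{Biased Fourier--Walsh expansion}

Let $\omega_i=(x_i-p)/\sqrt{p\bar p}$ and $\omega_S=\prod_{i\in S}\omega_i$. These products form an orthonormal basis, and we write $f=\sum_S\hat f(S)\omega_S$. The noise operators are defined by $T_\sigma\omega_S=\sigma^{|S|}\omega_S$, so that
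\[
\stab_\eps(f)=\langle f,T_\rho f\rangle-(\E f)^2=\sum_{S\ne\emptyset}\rho^{|S|}\hat f(S)^2 .
\]
The operator $T=T_{\sqrt\rho}$ is given by
\[
Tf(x)=\sum_y\mu(y)f(y)\prod_iK(x_i,y_i),\qquad K(a,b)=1-\sqrt\rho+\sqrt\rho\,\frac{\one_{\{a=b\}}}{\mu(a)} .
\]
We have $\E[f\omega_i\mid(x_j)_{j\ne i}]=\sqrt{p\bar p}\,\bigl(f(x^{i\leftarrow1})-f(x^{i\leftarrow0})\bigr)$. In particular, $\W(f)=\sum_i\hat f(\{i\})^2$ when $f$ is monotone.

\subsection{The sharp hypercontractive inequality}

\begin{theorem}[\cite{Ole}; see {\cite[Chapters 9 and 10]{OD}}]\label{thm:hyper}
Let $1<q<2$ and $1/q+1/r=1$. Let $\rho=\sinh(v/r)/\sinh(v/q)$, or $\rho=q-1$ if $p=1/2$. Then $\|Tf\|_2\le\|f\|_q$ and $\|Tf\|_r\le\|f\|_2$ for all $f:\{0,1\}^n\to\R$.
\end{theorem}

Solving this relation for $q$ gives exactly the values in~\eqref{eq:params}. We will use the elementary bounds $\max(2,\log(1/p))\le u\le C\log(1/p)$. Viewing $\theta$ as a function of $\rho$ and differentiating, we find
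\[
\theta(\rho)=\frac1u\int_\rho^1\frac{ds}{s+p\bar p(1-s)^2},\qquad\theta(0)=1 .
\]
The denominator is increasing in $s$ and lies between $\max(s,p\bar p)$ and $1$. Hence $\theta(\rho)$ is convex, and
\begin{equation}\label{eq:theta}
\eps\le u\theta\le\log\frac1\rho,\qquad \rho\le1-\theta\le\frac\rho p,\qquad \theta(\rho/2)\ge\theta(\rho)+\frac{\rho}{2u}.
\end{equation}
In particular $r\le2/\rho$ and $p^\theta\ge\rho$.

The next claim shows that a very unbalanced function of one bit is not extremal in Theorem~\ref{thm:hyper}. Throughout, $\delta=(\rho/24)^2$.

\begin{claim}\label{cl:bit}
Let $G(1)=(\pi/p)^{1/q}$ and $G(0)=(\bar\pi/\bar p)^{1/q}$, where $0<\pi<1$ and $\bar\pi=1-\pi$. If $\pi\bar\pi<\delta p\bar p$, then $\|TG\|_2^2\le1-\rho\eps p/12$.
\end{claim}

\begin{proof}
By the definition of $\theta$, the numbers $p^{-\theta}(\rho+\eps p)$ and $\bar p^{-\theta}(\rho+\eps\bar p)$ have a common value $\alpha$. Thus
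\[
\|TG\|_2^2=\alpha(\pi^{1+\theta}+\bar\pi^{1+\theta})+2\eps p\bar p\Bigl(\frac{\pi\bar\pi}{p\bar p}\Bigr)^{1/q}\le\alpha+\frac{\rho\eps p}{12}.
\]
It remains to show $\alpha\le1-\rho\eps p/6$. By continuity we may assume $p<1/2$. The convex function $\phi(s)=\log(\rho+\eps e^s)$ equals $\log\alpha+\theta s$ at $s=\log p$ and at $s=\log\bar p$. Also $\phi''\ge\rho\eps/2$ on $[-\log2,0]$. So on this interval the function
\[
\phi(s)-\log\alpha-\theta s-\frac{\rho\eps}4(s+\log2)(s-\log\bar p)
\]
is convex. It is nonpositive at $-\log2$ and zero at $\log\bar p$, hence nonnegative at $0$. This gives $\log(1/\alpha)\ge\frac{\log 2}4\rho\eps p$, which suffices because $\rho\eps p\le1/8$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

\subsection{Two key lemmas}

Let $Q=H\mu$ be a probability measure with $H>0$, and reveal its coordinates in order. Put
\[
\pi_i=Q(x_i=1\mid x_{<i}),\qquad H_i(a)=\frac{Q(x_i=a\mid x_{<i})}{\mu(a)},\qquad\text{so that}\quad H(x)=\prod_iH_i(x_i).
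\]
Call the index $i$ \emph{good} if $\pi_i\bar\pi_i\ge\delta p\bar p$, and \emph{bad} otherwise. Let $t_i$ be the total variation distance between the laws of $x_{>i}$ conditioned on $(x_{<i},x_i=0)$ and on $(x_{<i},x_i=1)$. All these objects depend on $x_{<i}$, which we suppress. Define
\[
\Delta(Q)=\E_Q\Bigl[\#\{i:\ i\text{ is bad}\}+\sum_{i\text{ good}}t_i^2\Bigr].
\]
This quantity measures how far $Q$ is from a product measure without extreme biases. The first lemma says that it is small when $Q$ comes from a near-extremizer of Theorem~\ref{thm:hyper}.

\begin{lemma}\label{lem:deficit}
Let $f\ge0$, $\|f\|_2=1$, $h=Tf$ and $\|h\|_r=e^{-D}$. For $H=(e^Dh)^r$, the measure $Q=H\mu$ satisfies $\Delta(Q)\lesssim D/(\eps p)$.
\end{lemma}

The second lemma says that a small $\Delta(Q)$ makes $\log H$ spread out like a sum of independent variables.

\begin{lemma}\label{lem:anti}
If $\Delta(Q)\le M$, where $M\ge1/p$, then for every $k>0$,
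\[
Q\bigl(ku\le\log H\le(k+1)u\bigr)\lesssim\sqrt{M/k}.
\]
\end{lemma}

Lemma~\ref{lem:main} follows at once. Since $D\ge0$, its left-hand side is
\[
e^{-rD}\,Q\bigl(\ell+rD\le\log H\le\ell+rD+u\bigr)\lesssim e^{-rD}\sqrt{\frac{(1+D)u}{\eps p\,\ell}}\le\sqrt{\frac u{\eps p\,\ell}} .
\]

\subsection{Proof of Lemma~\ref{lem:deficit}}

\paragraph{An identity for the deficit.}
Let $G_i=H_i^{1/q}$, regarded as a function of one bit, and let $c_i=\|TG_i\|_2$. Since $\|G_i\|_q=1$, we have $c_i\le1$. Define three measures on pairs $(x,y)$:
\begin{align*}
\nu(x,y)&=e^D\mu(y)f(y)\prod_i\mu(x_i)K(x_i,y_i)G_i(x_i),\\
\nu_1(x,y)&=\mu(y)f(y)^2\prod_i\frac{\mu(x_i)K(x_i,y_i)G_i(x_i)}{TG_i(y_i)},\\
\nu_2(x,y)&=\prod_i\frac{\mu(x_i)\mu(y_i)K(x_i,y_i)G_i(x_i)\,TG_i(y_i)}{c_i^2}.
\end{align*}
The $x$-marginal of $\nu$ is $e^DhH^{1/q}\mu=Q$. The other two are also probability measures. For $\nu_1$, sum over $x_n,\dots,x_1$ and then over $y$. For $\nu_2$, sum over $(x_n,y_n),\dots,(x_1,y_1)$. By inspection, $\nu^2=e^{2D}\nu_1\nu_2\prod_ic_i^2$. Taking logarithms and integrating against $\nu$ gives
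\begin{equation}\label{eq:identity}
\KL(\nu\|\nu_1)+\KL(\nu\|\nu_2)+\E_Q\sum_i\log c_i^{-2}=2D .
\end{equation}
All three terms are nonnegative. By Claim~\ref{cl:bit}, the expected number of bad indices is therefore at most $24D/(\rho\eps p)$.

Under $\nu_2$ the coordinates of $y$ are independent given $x$. Put
\[
\beta_i=\nu(y_i\ne x_i\mid x),\qquad\tilde\beta_i=\nu_2(y_i\ne x_i\mid x),\qquad\kl_i=\kl(\beta_i\|\tilde\beta_i).
\]
Relative entropy with respect to a product measure is superadditive, so the chain rule and~\eqref{eq:identity} give $\E_Q\sum_i\kl_i\le2D$. It thus suffices to prove that, for good $i$,
\begin{equation}\label{eq:local}
t_i^2\lesssim\frac1{\eps p}\,\E_Q[\kl_i\mid x_{<i}].
\end{equation}

\paragraph{Proving inequality~\eqref{eq:local}.}
Fix $x_{<i}$. For $a\in\{0,1\}$ write $b=1-a$ and $\pi(a)=Q(x_i=a\mid x_{<i})$. Let $Q_a$ be the law of $z=x_{>i}$ given $x_{<i}$ and $x_i=a$. Define
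\[
R_a(z)=\frac{h(x_{<i},b,z)}{h(x_{<i},a,z)},\qquad\tilde R_a=\frac{T_\rho G_i(b)}{T_\rho G_i(a)} .
\]
Then $Q_b/Q_a=\lambda_a(R_a/\tilde R_a)^r$, for constants with $\lambda_0\lambda_1=1$. Choose $a$ so that $\lambda_a\ge1$. Then
\begin{equation}\label{eq:tv}
t_i=\E_{Q_a}(1-Q_b/Q_a)_+\le r\,\E_{Q_a}(1-R_a/\tilde R_a)_+ .
\end{equation}

Let $x=(x_{<i},a,z)$. The numbers $R_a(z)$ and $\tilde R_a$ are the expectations of $K(b,y_i)/K(a,y_i)$ under $\nu(\cdot\mid x)$ and $\nu_2(\cdot\mid x)$, respectively. That is,
\[
R_a=A\beta_i+A'(1-\beta_i),\qquad\tilde R_a=A\tilde\beta_i+A'(1-\tilde\beta_i),
\]
where $A=K(b,b)/K(a,b)$ and $A'=K(b,a)/K(a,a)$ satisfy $0<A'<A\le2/(\eps\mu(b))$. For $\beta\le\tilde\beta$ we have $\kl(\beta\|\tilde\beta)\ge(\tilde\beta-\beta)^2/(2\tilde\beta)$. Using also $A\tilde\beta_i\le\tilde R_a$, we obtain
\[
(1-R_a/\tilde R_a)_+^2\le\frac{A^2(\tilde\beta_i-\beta_i)_+^2}{\tilde R_a^2}\le\frac{2A}{\tilde R_a}\kl_i .
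\]
With~\eqref{eq:tv} and Cauchy--Schwarz, this yields
\[
t_i^2\le\frac{2r^2A}{\tilde R_a\,\pi(a)}\,\E_Q[\kl_i\mid x_{<i}].
\]
Finally, $T_\rho G_i(b)\ge\rho G_i(b)$ and $T_\rho G_i(a)\le G_i(a)+\mu(b)G_i(b)$. Therefore
\[
\frac{A}{\tilde R_a\,\pi(a)}\le\frac2{\eps\rho}\Bigl(\frac1{\pi(a)}+\frac{G_i(a)}{\pi(a)\mu(b)G_i(b)}\Bigr).
\]
The second term in parentheses equals $(\pi(a)\mu(b))^{-1/r}(\pi(b)\mu(a))^{-1/q}$, which is at most $(\pi_i\bar\pi_i\,p\bar p)^{-1/q}$. As $i$ is good, both terms are at most $\delta^{-1}(p\bar p)^{-1-\theta}\lesssim1/p$. Since $r\le2/\rho$, this proves~\eqref{eq:local}.\qed

\subsection{Proof of Lemma~\ref{lem:anti}}\label{sec:anti}

We may assume $k\ge M$. Let $\mathcal E$ be the event in the lemma, and put $\Lambda_i=\log(H_i(1)/H_i(0))$. We first note that
\begin{equation}\label{eq:kl}
\kl(\pi_i\|p)\le\kl(\pi_i\|p)+\kl(p\|\pi_i)=\Lambda_i(\pi_i-p)\le C_0\Lambda_i^2/u
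\end{equation}
for a universal $C_0$. The last step is clear if $|\Lambda_i|\ge\frac12\log(1/p)$. In the remaining range, $\pi_i$ is a function of $\Lambda_i$ with value $p$ at $0$ and derivative at most $2pe^{\Lambda_i}\le2\sqrt p\le C/u$.

Let $c_0=1/(3C_0)$, and define recursively
\[
s_i=\begin{cases}\Lambda_i/u&\text{if $i$ is good and }\sum_{j<i}s_j^2<c_0k,\\0&\text{otherwise,}\end{cases}
\qquad\quad\Sigma=\sum_is_i^2 .
\]
Each $s_i$ depends only on $x_{<i}$. For good $i$ we have $|\Lambda_i|\le\log(1/\delta)+3u$. Hence $|s_i|\lesssim1$ and $\Sigma\lesssim k$ everywhere.

\paragraph{The case $\Sigma<c_0k$.}
Here $s_i=\Lambda_i/u$ for all good $i$. For these indices use the identity $\log H_i(x_i)=\kl(\pi_i\|p)+\Lambda_i(x_i-\pi_i)$ and~\eqref{eq:kl}. For bad indices use $\log H_i(x_i)\le\log(1/p)\le u$. This gives
\[
\frac{\log H}u\le\#\{i:\ i\text{ is bad}\}+\frac k3+\sum_is_i(x_i-\pi_i).
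\]
The last sum is a $Q$-martingale with second moment at most $\E_Q\Sigma\lesssim k$. By the inequalities of Markov and Chebyshev,
\begin{equation}\label{eq:small}
Q(\mathcal E\cap\{\Sigma<c_0k\})\lesssim M/k\le\sqrt{M/k}.
\end{equation}

\paragraph{The case $\Sigma\ge c_0k$.}
Let $\psi$ equal $0$ below $(k-1)u$, equal $1$ above $(k+2)u$, and be linear in between. Consider the martingale
\[
Z=\sum_is_i\,\frac{x_i-\pi_i}{\pi_i\bar\pi_i},\qquad\text{for which}\qquad\E_QZ^2=\E_Q\sum_i\frac{s_i^2}{\pi_i\bar\pi_i}\lesssim\frac kp\le kM .
\]
We bound $\E_Q[\psi(\log H)Z]$ from below. Fix $x_{<i}$, let $Q_0,Q_1$ be the conditional laws of $x_{>i}$ as before, and set
\[
\zeta_a=\log H_i(a)+\sum_{j<i}\log H_j(x_j),\qquad
F(a,b)=\sum_zQ_b(z)\,\psi\Bigl(\zeta_a+\log\frac{Q_b(z)}{\mu(z)}\Bigr).
\]
Since $\log H(x_{<i},b,z)=\zeta_b+\log(Q_b(z)/\mu(z))$,
\[
\E_Q\Bigl[\psi(\log H)\,\frac{x_i-\pi_i}{\pi_i\bar\pi_i}\Bigm|x_{<i}\Bigr]=F(1,1)-F(0,0).
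\]
For any constant $\zeta$, the map $t\mapsto t\,\psi(\zeta+\log t)$ is $2$-Lipschitz. So $|F(a,0)-F(a,1)|\le4t_i$, and for each $b\in\{0,1\}$,
\[
s_i\bigl(F(1,1)-F(0,0)\bigr)\ge s_i\bigl(F(1,b)-F(0,b)\bigr)-4|s_i|t_i .
\]
The first term on the right is the $Q_b$-average of $s_i$ times a difference of two values of $\psi$. The two arguments differ by $\zeta_1-\zeta_0=\Lambda_i$, and one of them is $\log H(x_{<i},b,z)$. Because $\psi$ is nondecreasing, the averaged quantity is nonnegative. On $\mathcal E$ it is at least $\frac13|s_i|\min(|s_i|,1)\gtrsim s_i^2$.

Average over $b$ with the conditional law of $x_i$, then over $x_{<i}$, and sum over $i$. By Cauchy--Schwarz,
\[
\E_Q[\Sigma\,\one_{\mathcal E}]\lesssim\E_Q[\psi(\log H)Z]+4\,\E_Q\sum_i|s_i|t_i
\le\sqrt{\E_QZ^2}+4\sqrt{M\,\E_Q\Sigma}\lesssim\sqrt{kM}.
\]
Hence $Q(\mathcal E\cap\{\Sigma\ge c_0k\})\lesssim\sqrt{M/k}$. Together with~\eqref{eq:small}, this proves the lemma.\qed

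\section{Proof of Theorem~\ref{thm:biased}}\label{sec:thm}

We begin by turning Lemma~\ref{lem:main} into an inequality between norms.

\begin{claim}\label{cl:interp}
There is a number $\kappa=c\rho^C\le\rho/2$ such that, with $\Omega(\ell)=\max(1,\kappa\eps^3p\ell/u)^{-1/2}$, every $g:\{0,1\}^n\to\R$ and every $\ell\ge0$ satisfy
\[
\|Tg\|_2^2\le2e^{-\theta\ell}\bigl(e^\ell\|g\|_1^2+\Omega(\ell)\|g\|_2^2\bigr).
\]
\end{claim}

\begin{proof}
Let $h=Tf$, where $f\ge0$ and $\|f\|_2=1$. As $h^2=h^r(h^r)^{-\theta}$, Theorem~\ref{thm:hyper} gives $\E[h^2\one_{\{h^r>e^\ell\}}]\le e^{-\theta\ell}$. Alternatively, we can apply Lemma~\ref{lem:main} at the levels $\ell+ju$ for $j\ge0$. Since $u\theta\ge\eps$,
\[
\E[h^2\one_{\{h^r>e^\ell\}}]\lesssim\sqrt{\frac u{\eps p\ell}}\,\sum_{j\ge0}e^{-\theta(\ell+ju)}\le2e^{-\theta\ell}\sqrt{\frac u{\eps^3p\ell}} .
\]
So for a suitable $\kappa$ this expectation is at most $e^{-\theta\ell}\Omega(\ell)$. It follows that
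\[
\langle T|g|,f\rangle=\langle|g|,h\rangle\le e^{\ell/r}\|g\|_1+\bigl(e^{-\theta\ell}\Omega(\ell)\bigr)^{1/2}\|g\|_2 .
\]
Take the supremum over $f$, square, and use $|Tg|\le T|g|$ and $2/r=1-\theta$.
\end{proof}

Now let $\Var f=1$ and $\W(f)\le w$. Write $L=\log(1/w)$ and $k=L/u$.

\paragraph{A random partition.}
Given $J\subseteq\{1,\dots,n\}$, order the coordinates so that those in $J$ come last. For $i\in J$ let
\[
g_i=\E[f\omega_i\mid\text{the coordinates preceding }i]=\sum_{S:\ i\text{ is last in }S}\hat f(S)\,\omega_{S\setminus\{i\}} .
\]
Then
\[
\|g_i\|_1^2\le p\bar p\,I_i(f)^2,\qquad\sum_{i\in J}\|g_i\|_2^2\le1,\qquad
\rho\sum_{i\in J}\|Tg_i\|_2^2=\sum_{S\cap J\ne\emptyset}\rho^{|S|}\hat f(S)^2 .
\]
Apply Claim~\ref{cl:interp} to each $g_i$. Then average over a random $J$ that contains each coordinate independently with probability $1/d$, where $d\ge1$ is real. For every $\ell\ge0$ we get
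\begin{equation}\label{eq:partition}
\sum_S\bigl(1-(1-1/d)^{|S|}\bigr)\rho^{|S|}\hat f(S)^2\le2\rho\,e^{-\theta\ell}\Bigl(\frac{e^\ell w}d+\Omega(\ell)\Bigr).
\end{equation}
In particular, taking $d=1$ and $\ell=L$ shows that, for every $0<\rho<1$,
\begin{equation}\label{eq:crude}
\sum_{S\ne\emptyset}\rho^{|S|}\hat f(S)^2\le4\rho\,w^{\theta(\rho)} .
\end{equation}
From now on let $d=\max(1,\rho k/4)$ and $\Omega=\Omega(L)$. Since $\kappa\le\rho/2$, we have $\Omega^{-2}\le d$.

\paragraph{The high degrees.}
Take $\ell=L+\log(d\Omega)$ in~\eqref{eq:partition}. Then $\ell\ge L$, so $\Omega(\ell)\le\Omega$. For $|S|\ge d$ the first factor on the left of~\eqref{eq:partition} is at least $1/2$. Hence
\[
\sum_{|S|\ge d}\rho^{|S|}\hat f(S)^2\le8\rho\,w^\theta d^{-\theta}\Omega^{1-\theta}.
\]

\paragraph{The low degrees.}
These occur only when $d=\rho k/4>1$. By~\eqref{eq:crude} at $\rho/2$ and the last inequality in~\eqref{eq:theta},
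\[
\sum_{0<|S|<d}\rho^{|S|}\hat f(S)^2\le2^d\cdot2\rho\,w^{\theta}e^{-\rho k/2}\le2\rho\,w^\theta e^{-d}\le2\rho\,w^\theta d^{-\theta}\Omega^{1-\theta}.
\]
The last step uses $d^{-\theta}\Omega^{1-\theta}\ge1/d$.

\paragraph{Completing the proof.}
Let $X=1+\eps^3\rho pk$. Then $d\ge X/5$ and $\Omega^{-2}\ge\kappa X/2$. Adding the two bounds gives
\[
\stab_\eps(f)\le C\kappa^{-(1-\theta)/2}\rho\,w^\theta X^{-(1+\theta)/2}\le C\rho^{-C(1-\theta)}\Phi(w).
\]
It remains to check that $\rho^{-(1-\theta)}\le2/\eta$. This is clear if $\rho\ge p$. If $\rho<p$, then~\eqref{eq:theta} gives $\rho^{-(1-\theta)}\le p^{-1}(p/\rho)^{\rho/p}\le2/p$.\qed

\section{Tightness of Theorem~\ref{thm:biased}}\label{sec:tight}

We prove Theorem~\ref{thm:tight} in two steps. We first build a real-valued monotone example by truncating an extremizer of Theorem~\ref{thm:hyper}. We then take a threshold of a sum of independent copies of it.

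\subsection{A real-valued example}

Keep the notation $L=\log(1/w)$ and $k=L/u$, and let $Y=1+\eps^3pk$.

\begin{claim}\label{cl:example}
There are a number $\gamma\ge(\eta/2)^C$ and a nonconstant monotone function $g$ such that
\[
\W(g)\le w\Var g\qquad\text{and}\qquad\frac{\stab_\eps(g)}{\Var g}\ge\gamma\,w^\theta Y^{-1/q}-\frac{w}{2(1+k)} .
\]
\end{claim}

\begin{proof}
We treat $p<1/2$ first. Put $m=2u/\eps$, and note that $m\ge2v$ and $e^{-m}\le\eps p/2$. Let $C_1$ be a large universal constant. Choose $n$ so that $\ell=nv^2/u$ satisfies
\begin{equation}\label{eq:ell}
0\le\ell-\bigl(L+\tfrac12\log(1+k)+C_1m\bigr)\le u .
\end{equation}
This is possible since $v\le u$. It implies $1+k\le\ell/u\le2k+3C_1/\eps$.

\paragraph{A change of measure.}
Let $\xi(x)=v(2\sum_ix_i-n)$. For an $\eps$-noisy pair $(x,y)$ write $\xi=\xi(x)$ and $\xi'=\xi(y)$. Let $P$ and $\tilde P$ be the laws of the $\eps$-noisy pair under $\mu_p$ and $\mu_{\bar p}$, respectively. We have
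\begin{equation}\label{eq:tilt}
\mu_{\bar p}=e^{\xi}\mu_p,\qquad\tilde P=e^{(\xi+\xi')/q}P .
\end{equation}
The second identity is checked one coordinate at a time, where it reduces to the definition of $\theta$.

The mean of $\xi$ is $-\ell$ under $P$ and $\ell$ under $\tilde P$. Under both measures its variance is $s^2=4p\bar p\,u\ell$. Let $B=[\ell-m,\ell+m]$ and $P_0=\tilde P(\xi\in B)$. The variable $\xi$ is a rescaled binomial with spacing $2v\le m$. By standard binomial estimates, $P_0$ has the order of $\min(1,m/s)$, and
\begin{equation}\label{eq:binom}
\tilde P(\xi\in B')\le CP_0\,m'/m\quad\text{for every interval $B'$ of length }2m'\ge2m .
\end{equation}
Our example is the monotone function
\[
g=\one_{\{\xi\ge\ell-m\}}\exp\bigl(\min(\xi,\ell+m)/q\bigr).
\]

\paragraph{Evaluating the influences.}
On $\{\xi\ge\ell-m\}$ we have
\[
g^2e^{-\xi}\le e^{\theta(\ell+m)}e^{-(\xi-\ell-m)_+},\qquad ge^{-\xi}\le e^{-(\ell-m)/r}e^{-(\xi-\ell-m)_+},
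\]
and on $\{\xi\in B\}$ we have $g^2e^{-\xi}=e^{\theta\xi}$. Use~\eqref{eq:tilt}, and sum over consecutive intervals of length $2m$ using~\eqref{eq:binom}. This gives
\begin{gather}
e^{\theta(\ell-m)}P_0\le\|g\|_2^2\le Ce^{\theta(\ell+m)}P_0,\label{eq:norm}\\
\E g\le Ce^{-(\ell-m)/r}P_0,\qquad\E[g\,(\xi+\ell)]\le C\ell\,e^{-(\ell-m)/r}P_0 .\notag
\end{gather}
Now $(\xi+\ell)/s=n^{-1/2}\sum_i\omega_i$, and $g$ is symmetric and monotone. So $\W(g)=s^{-2}\,\E[g\,(\xi+\ell)]^2$. Using $P_0\le Cm/s$, $2/r+\theta=1$ and~\eqref{eq:ell}, we get
\[
\frac{(\E g)^2}{\|g\|_2^2}\le\frac{Ce^{-(C_1-1)m}}{\eps\sqrt p}\cdot\frac w{1+k},\qquad
\frac{\W(g)}{\|g\|_2^2}\le\frac{C\sqrt{C_1}\,e^{-(C_1-1)m}}{(\eps p)^{3/2}}\cdot w .
\]
Since $e^{-m}\le\eps p/2$, we can fix $C_1$ so that both prefactors are at most $1/2$. Then $\Var g\ge\|g\|_2^2/2$ and $\W(g)\le w\Var g$.

\paragraph{Evaluating the noise stability.}
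By~\eqref{eq:tilt}, $\langle g,T_\rho g\rangle\ge\tilde P(\xi,\xi'\in B)$. Condition on an $x$ with $\xi\in B$. Under $\tilde P$, the conditional mean of $\xi'$ is $\ell+\rho(\xi-\ell)\in B$. The vector $x$ has at most $np+m/(2v)$ zeros, so the conditional variance is at most
\[
4v^2\eps\bigl(2np+m/(2v)\bigr)\le4\eps s^2+m^2 .
\]
Let $m'=3(m+\sqrt\eps\,s)$ and $B'=[\ell-m',\ell+m']$. Chebyshev's inequality gives $\tilde P(\xi\in B,\ \xi'\in B')\ge P_0/2$. The noise operator is positive semidefinite, so Cauchy--Schwarz and~\eqref{eq:binom} yield
\[
\tilde P(\xi,\xi'\in B)\ge\frac{(P_0/2)^2}{\tilde P(\xi\in B')}\ge\frac{cP_0}{1+\sqrt\eps\,s/m}\ge cP_0Y^{-1/2}.
\]
The last step uses $\eps s^2/m^2\le\eps^3p\ell/u\le CY$. Combine this with~\eqref{eq:norm}, \eqref{eq:ell} and the bound $1+k\le Y/(\eps^3p)\le Ye^{3m}$. We obtain
\[
\frac{\langle g,T_\rho g\rangle}{\|g\|_2^2}\ge ce^{-\theta(\ell+m)}Y^{-1/2}\ge\gamma\,w^\theta Y^{-1/q},\qquad\text{where }\gamma=ce^{-C\theta m}.
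\]
By~\eqref{eq:theta}, $\theta m\le C$ if $\eps\le1/2$, and $\theta m\le4\min(\log(1/\rho),u)\le C\log(1/\eta)$ if $\eps>1/2$. Thus $\gamma\ge(\eta/2)^C$. Subtracting $(\E g)^2/\|g\|_2^2$ and using $\Var g\le\|g\|_2^2$ proves the claim for $p<1/2$.

\paragraph{The uniform measure.}
For $p=1/2$, take any $\ell$ satisfying~\eqref{eq:ell}, and put $s^2=2\ell$. Let $(\xi,\xi')$ be Gaussian with means $-\ell$, variances $s^2$ and correlation $\rho$. Here $q=1+\rho$, so~\eqref{eq:tilt} holds with $\tilde P$ the same Gaussian law shifted to have means $\ell$. The interval estimates hold, and the conditional variance of $\xi'$ is at most $2\eps s^2$. The bounds above on $\E g$, $\|g\|_2$, $\E[g\,(\xi+\ell)]$ and $\E[g(\xi)g(\xi')]$ therefore hold in this model too.

Now replace $\xi$ by $-\ell+sn^{-1/2}\sum_i\omega_i$. The function $g$ is bounded and has a single discontinuity, so all four quantities converge as $n\to\infty$ by the central limit theorem. For large $n$ the same bounds hold with slightly different universal constants, and we finish as before.
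\end{proof}

We deduce that there is a monotone $g$ with
\begin{equation}\label{eq:real}
\Var g=1,\qquad\W(g)\le w,\qquad\stab_\eps(g)\ge\tfrac\gamma2\,\Phi(w).
\end{equation}
Suppose first that $w^{1-\theta}\le\gamma$. Since $Y^{1/q}\le1+k$, the normalized function of Claim~\ref{cl:example} has stability at least $\frac\gamma2w^\theta Y^{-1/q}$. This is at least $\frac\gamma2\Phi(w)$, because $\rho Y\le1+\eps^3\rho pk$ and $1/q\le 1$.

Suppose next that $w^{1-\theta}>\gamma$. Let $g_0$ be the function of Claim~\ref{cl:example} for $w/2$, normalized to have variance $1$. With a new coordinate $n+1$, set $g=\sqrt{w/2}\,\omega_{n+1}+\sqrt{1-w/2}\,g_0$. Then $\Var g=1$, $\W(g)\le w$, and $\stab_\eps(g)\ge\rho w/2\ge\frac\gamma2\rho w^\theta\ge\frac\gamma2\Phi(w)$.

\subsection{Passing to Boolean functions}

Take $g$ as in~\eqref{eq:real}, and shift it to have mean zero. On $N$ disjoint blocks $x^1,\dots,x^N$ define the monotone Boolean function
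\[
f_N=\one_{\{g(x^1)+\dots+g(x^N)>0\}} .
\]
The two-dimensional central limit theorem and Sheppard's formula give
\[
\Var f_N\to\frac14,\qquad\stab_\eps(f_N)\to\frac{\arcsin\stab_\eps(g)}{2\pi}\ge\frac{\stab_\eps(g)}{2\pi}.
\]
By symmetry among the blocks, $\sqrt N$ times the Fourier coefficient of $f_N$ at coordinate $i$ of any block equals $\E[f_N\,N^{-1/2}\sum_j\omega_i(x^j)]$. By the central limit theorem and uniform integrability, this tends to $\hat g(\{i\})/\sqrt{2\pi}$. Since $f_N$ and $g$ are monotone,
\[
\W(f_N)\to\frac{\W(g)}{2\pi}<\frac w4 .
\]
For large $N$, the function $f_N$ therefore satisfies all the assertions of Theorem~\ref{thm:tight}.\qed

\end{document}
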